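\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Stability of self-gravitating superfluids\\ and of their vortex array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove an energy inequality for a spherical superfluid star in general relativity, with the gravitational field fully dynamical. If the matter is locally stable, the energy of any linear perturbation exceeds that of its spherical part by at least $J^{2}/2I$, where $J$ is the angular momentum and $I$ the moment of inertia. Equality is reached only by the vortex array of rigid rotation. Thus the vortexless star is stable against all nonradial perturbations, for any compactness and any number of components. We discuss two examples, a superfluid neutron star and a stratified star. The second gives the relativistic version of the Antonov-Lebovitz theorem.
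\end{abstract}
\maketitle

\section{Introduction}

In this paper we examine the stability of a superfluid that is the source of its own gravitational field. The natural scenario is the core of a neutron star. There a density fluctuation changes the metric, and its gravitational energy is negative and comparable to its compression energy. It also couples to gravitational waves. The stability of the ground state therefore cannot be read off from the Lagrangian of the fluid alone.

Casini and Montemayor \cite{cm} obtained the stability conditions for a vortexless superfluid in a \emph{fixed} background. They also found the Magnus force on a vortex and the vortex array of a slowly rotating star, taking rigid rotation as the state of minimum energy. Nonlinear covariant vortex dynamics \cite{carter} and detailed vortex profiles \cite{rothen,gavassino} are available, and rigid rotation is known to be an extremum of the energy \cite{sharp,gsw}. To decide whether these states are minima one needs the sign of the second variation of the mass, or canonical energy \cite{moncrief,friedman,gsw,super}.

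For radial perturbations this sign is well understood \cite{chandra,hadzic,caballero}, and for a single fluid the kinetic part is known to be positive \cite{psw}. The difficulty lies in the potential energy of the nonradial perturbations. In Newtonian gravity its positivity is the Antonov-Lebovitz theorem \cite{lebovitz}, recently extended in Refs. \cite{lam,lin}. In general relativity Detweiler and Ipser \cite{detweiler} argued for stability from the absence of zero frequency modes and the continuity of the mode frequencies. Friedman and Stergioulas \cite{fs} pointed out that this argument is not rigorous, and that a proof of the positivity of the energy was missing. To our knowledge the problem has remained open, even for one fluid. We give such a proof here, for any number of superfluids and any distribution of vortices.

In Section II we write the nonradial energy as a sum of squares, which establishes the stability of the vortexless state. In Section III we include the angular momentum and obtain the main result, Eq. (\ref{main}). We also show there that a stationary star cannot rotate without vortices, with no assumption of slow rotation or axial symmetry. Section IV contains two examples, and the last section discusses the scope of the results.

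\section{Superfluid in its own gravitational field}

We use $G=c=\hbar=1$ and signature $(-+++)$. Each superfluid component has a Goldstone field $\phi_A$. At zero temperature the Lagrangian is the pressure $p$, a function of the products $\partial\phi_A\cdot\partial\phi_B$. The currents and the energy-momentum tensor are
\begin{equation}
j^{A\mu}=\lambda^{AB}\partial^\mu\phi_B\;,\qquad
T^{\mu\nu}=j^{A\mu}\partial^\nu\phi_A+p\,g^{\mu\nu}\;, \label{currents}
\end{equation}
where $\lambda^{AB}$ is the symmetric entrainment matrix.

Consider a space-like slice with metric $h_{ij}$, derivative $\nabla$, volume element $dv$ and extrinsic curvature $K_{ij}$. The state of the matter is given by the densities $n^A$ and the momenta per particle ${\bf P}_A$. Without vortices ${\bf P}_A=\nabla\phi_A$. With vortices, averaged over many lines, ${\bf P}_A$ is an arbitrary vector field, and we allow this from the start. As in Ref. \cite{cm}, the line tension is neglected. The momentum density is $n^A{\bf P}_A$, and the energy density is $\rho(n)+\frac12\lambda^{AB}{\bf P}_A\cdot{\bf P}_B$ to second order in the momenta. A common velocity ${\bf v}$ gives momenta $\mu_A{\bf v}$, with $\mu_A=\partial\rho/\partial n^A$, and currents $n^A{\bf v}$. Hence
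\begin{equation}
\lambda^{AB}\mu_B=n^A\;. \label{sumrule}
\end{equation}

The star at rest has the asymptotically flat metric
\begin{equation}
-V^2dt^2+ds^2+r(s)^2\,d\Omega^2\;,\qquad V=e^{\Phi(s)}\;,
\end{equation}
where $s$ is the proper radial distance. A prime will denote $d/ds$. We assume that the star has a smooth center, a finite radius, $r'>0$, $p\geq0$ and a positive energy density in its interior. The densities are absolutely continuous, and each component is omitted beyond the radius where its density vanishes. Density jumps are treated in Section IV.

In terms of $x=r'$ and $y=r\Phi'$, the Einstein equations are
\begin{equation}
2rx'=1-x^2-8\pi r^2\rho\;,\quad
x^2+2xy=1+8\pi r^2p\;,\quad
ry'=4\pi r^2(\rho+3p)-xy-y^2\;. \label{tov}
\end{equation}
They imply $x<1$ and $y>0$ for $s>0$. We define
\begin{equation}
\Delta=3(1-x^2)-8\pi r^2\rho=8\pi r^2(\bar\rho-\rho)\;,\qquad S=-8\pi r^2\rho'/\Phi'\;,
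\end{equation}
where $\bar\rho=3r^{-3}\int_0^r\rho\,r^2dr$ is the mean density. From Eqs. (\ref{tov}) we get
\begin{equation}
ry'=2xy-y^2-\tfrac12\Delta\;,\qquad r\Delta'=-x\Delta+yS\;. \label{back}
\end{equation}

Let $X$ stand for the set of densities $n^A$, and $X_0(s)$ for its equilibrium value. In equilibrium the products $V\mu_A$ are constants $\mu_A^\infty$, and $C(X)=\mu_A^\infty n^A$ is the density of a conserved charge. At each $s$ the function
\begin{equation}
W(X;s)=V(s)\rho(X)-C(X) \label{W}
\end{equation}
has a critical point at $X_0(s)$, around which
\begin{equation}
W=-Vp+\tfrac12V\,{\cal B}(\delta X,\delta X)+\dots \label{expW}
\end{equation}
Here ${\cal B}$ is the matrix $\partial\mu_A/\partial n^B$. We call the matter \emph{locally stable} if $\lambda^{AB}$ is positive definite and ${\cal B}$ is positive semidefinite, and \emph{strictly} so if both are definite. For one component the strict conditions are $n/\mu>0$ and $d\mu/dn>0$, which are the conditions of Ref. \cite{cm} for an isotropic background.

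We now differentiate the criticality condition along the star. With $X_\Phi=X_0'/\Phi'$, this gives for every $\delta X$
\begin{equation}
{\cal B}(X_\Phi,\delta X)=-\delta\rho\;,\qquad 8\pi r^2{\cal B}(X_\Phi,X_\Phi)=S\;. \label{Bid}
\end{equation}
Thus local stability implies $\rho'\leq0$. Near the center the Schwarz inequality $\delta\rho^2\leq{\cal B}(X_\Phi,X_\Phi){\cal B}(\delta X,\delta X)$ bounds $-\rho'/\Phi'$ away from zero. Therefore $\Delta>0$ for all $s>0$. At the center $\Delta$ vanishes exactly as $r^4$, and $y$ as $r^2$.

The Hamiltonian of the coupled system, with the conserved charge subtracted, is
\begin{equation}
{\cal H}=M+\int\left[W+\frac V2\lambda^{AB}{\bf P}_A\cdot{\bf P}_B+\frac V{16\pi}\left(K_{ij}K^{ij}-K^2-{\cal R}\right)\right]dv\;, \label{ham}
\end{equation}
up to higher powers of ${\bf P}_A$. Here $M$ is the ADM mass and ${\cal R}$ is the scalar curvature of $h_{ij}$. The static star is a critical point of ${\cal H}$, and ${\cal H}=M-\int C\,dv$ when the constraints hold. For a family of initial data with parameter $\epsilon$ and fixed particle numbers we then have
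\begin{equation}
M=M_0+\epsilon^2{\cal E}+o(\epsilon^2)\;,\qquad{\cal E}={\cal U}+{\cal T}\;. \label{mass}
\end{equation}
The potential energy ${\cal U}$ is quadratic in the first order perturbations $(\delta h_{ij},\delta X)$, and the kinetic energy ${\cal T}$ is quadratic in $(K_{ij},{\bf P}_A)$. A moving surface adds no term of order $\epsilon^2$, because the corresponding density vanishes there.

The quantity ${\cal E}$ is the canonical energy \cite{friedman,gsw}. It is the Hamiltonian of the linearized equations, and is conserved when there are no vortices or when they move free of Magnus force.

We consider perturbations that satisfy the linearized constraints. They are smooth except at the surfaces of the components, where we only require that the radial amplitudes introduced below be absolutely continuous and that the matter integrals converge. At infinity we require $\delta h_{ij}=O(r^{-\tau})$ and $K_{ij}=O(r^{-1-\tau})$ for some $\frac12<\tau<1$, with one more power of $1/r$ for each derivative.

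To compute ${\cal U}$ we foliate the perturbed slice by the surfaces of constant $s$, as in Geroch's approach to the positivity of the mass \cite{geroch}. Let $\alpha=1/|\nabla s|$. Let $H$, $\hat A$ and ${\cal K}$ be the mean curvature, the traceless second fundamental form and the Gauss curvature of these surfaces. Then
\begin{equation}
{\cal R}=2{\cal K}-\tfrac32H^2-|\hat A|^2-2\partial_\perp H-2\alpha^{-1}\nabla_{\parallel}^2\alpha\;, \label{gauss}
\end{equation}
where $\partial_\perp$ is the unit normal derivative and $\nabla_\parallel^2$ is the Laplacian of the surface. We have $dv=\alpha\,ds\,dA$ and $(\oint f\,dA)'=\oint\alpha(\partial_\perp f+Hf)\,dA$. Up to the boundary term $2V\oint H\,dA$, it follows that
\begin{equation}
\int(16\pi W-V{\cal R})\,dv=\int ds\oint\left[V\alpha\left(|\hat A|^2-\tfrac12H^2-2{\cal K}\right)-2V'H+16\pi\alpha W\right]dA\;.
\end{equation}

We substitute $\alpha=1+\delta\alpha$, $H=H_0+\delta H$ and ${\cal K}=r^{-2}+\delta{\cal K}$, with $H_0=2x/r$. By Eqs. (\ref{tov}), the function $\Theta=VH_0+2V'$ satisfies $\Theta'=16\pi Vp-\frac12VH_0^2$. Up to cubic terms the last integrand is
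\begin{align}
&-2V{\cal K}-(\Theta\alpha H+\Theta')+\frac{2V}{r^2}\left(x^2+2xy-1-8\pi r^2p\right)\delta\alpha\nonumber\\
&\qquad+V\left[|\hat A|^2-\tfrac12\delta H^2+2\Phi'\delta\alpha\,\delta H-2\,\delta\alpha\,\delta{\cal K}+8\pi{\cal B}(\delta X,\delta X)\right].
\end{align}
The integral of the first term is independent of the perturbation, by the Gauss-Bonnet theorem. The second gives the total derivative $-(\Theta\oint dA)'$, and the third vanishes by Eqs. (\ref{tov}). Along the line $h+\epsilon\,\delta h$ the ADM integral is linear in $\epsilon$. The quadratic parts of the boundary terms are $O(r)$ at the center and $O(r^{1-2\tau})$ at infinity. Therefore
\begin{equation}
16\pi\,{\cal U}=\int V\left[|\hat A|^2-\tfrac12\delta H^2+2\Phi'\delta\alpha\,\delta H-2\,\delta\alpha\,\delta{\cal K}+8\pi{\cal B}(\delta X,\delta X)\right]dv\;. \label{U}
\end{equation}

Different multipoles and parities do not mix in this expression. For an axial perturbation only $|\hat A|^2$ survives, so ${\cal U}\geq0$.

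For a polar perturbation let $Y$ be a normalized real spherical harmonic of degree $\ell\geq1$, and let $L=\ell(\ell+1)$. A relabeling of the points of each sphere changes none of the quantities in Eq. (\ref{U}). We use it to remove the traceless angular part of the metric, so that
\begin{equation}
\delta h=2a(s)Y\,ds^2+2\beta(s)\,ds\,dY+2b(s)Y\,r^2d\Omega^2\;.
\end{equation}
Then $\delta\alpha=aY$, $\delta{\cal K}=(L-2)bY/r^2$ and $\delta H=2zY/r$, where
\begin{equation}
z=rb'-xa+\frac{L\beta}{2r}\;. \label{z}
\end{equation}
The tensor $\hat A$ is $-\beta$ times the traceless Hessian of $Y$ on the unit sphere, and the square of this Hessian integrates to $L(L-2)/2$. From now on $\delta X$ and $\delta\rho$ denote radial amplitudes. We obtain $8\pi\,{\cal U}=\int_0^\infty u\,ds$, with
\begin{equation}
u=V\left[\frac{L(L-2)}{4r^2}\beta^2-z^2+2yaz-(L-2)ab+4\pi r^2{\cal B}(\delta X,\delta X)\right]. \label{u}
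\end{equation}
The Hamiltonian constraint $\delta{\cal R}=16\pi\,\delta\rho\,Y$ follows from Eq. (\ref{gauss}) and $r^2H_0'=\Delta-2$. It reads
\begin{equation}
\sigma\equiv8\pi r^2\delta\rho=(L-2)b+Da-4xz-2rz'\;,\qquad D=L-2+\Delta\;. \label{con}
\end{equation}
The amplitudes $a$, $b$, $z$ and $\beta/r$ are bounded at the center and $O(r^{-\tau})$ at infinity.

We are still free to move the surfaces along the vector $\xi(s)Y\partial_s$. This gives
\begin{equation}
a\to a+\xi',\quad b\to b+\frac{x\xi}r,\quad\beta\to\beta+\xi,\quad z\to z+\frac{D\xi}{2r},\quad\delta X\to\delta X+\xi X_0'\;, \label{gauge}
\end{equation}
which preserves Eqs. (\ref{z}) and (\ref{con}). Let $\Pi=2yz-(L-2)b$. By Eq. (\ref{Bid}), the change of $u$ to first order in $\xi$ is
\begin{equation}
V\xi'\Pi+\frac{V\xi}r\left[\frac{L(L-2)}{2r}\beta-Dz+yDa-(L-2)xa-y\sigma\right].
\end{equation}
Taking $y'$, $b'$ and $z'$ from Eqs. (\ref{back}), (\ref{z}) and (\ref{con}), we find that the bracket equals $r\Pi'+y\Pi$. The change is thus $(V\xi\Pi)'$. Since $u$ is quadratic, a finite transformation, denoted by a bar, gives
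\begin{equation}
\bar u-u=\tfrac12\left[V\xi(\Pi+\bar\Pi)\right]'\;. \label{inv}
\end{equation}

The essential step is to use this freedom to impose
\begin{equation}
z=\kappa(s)\,a \label{fix}
\end{equation}
with a suitable function $\kappa$. Suppose for the moment that this has been done. The constraint gives $-(L-2)ab=-a\sigma+Da^2-4xaz-2raz'$. We also have
\begin{align}
-2Vra(\kappa a)'&=V\left[(x+y)\kappa-r\kappa'\right]a^2-(Vr\kappa a^2)'\;,\\
4\pi r^2{\cal B}(\delta X,\delta X)-a\sigma&=4\pi r^2{\cal B}(\delta\tilde X,\delta\tilde X)-\tfrac12Sa^2\;,
\end{align}
where $\delta\tilde X=\delta X+aX_\Phi$ and Eq. (\ref{Bid}) has been used. Substitution in Eq. (\ref{u}) yields
\begin{equation}
u=V\left[\frac{L(L-2)}{4r^2}\beta^2+Q[\kappa]\,a^2+4\pi r^2{\cal B}(\delta\tilde X,\delta\tilde X)\right]-(Vr\kappa a^2)'\;, \label{squares}
\end{equation}
with
\begin{equation}
Q[\kappa]=D-\tfrac12S-\kappa^2+3(y-x)\kappa-r\kappa'\;.
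\end{equation}

Geroch's foliation corresponds to $\kappa=-x$. It is not enough here, because $S$ is large wherever the matter is soft. We take instead
\begin{equation}
\kappa_0=-\frac{\Delta}{2y}\;.
\end{equation}
In the Newtonian limit this is the value of $z/a$ for a translation of the star, the comparison function of the classical proof. Eqs. (\ref{back}) give
\begin{equation}
r\kappa_0'=-\tfrac12S-\kappa_0^2-(3x-y)\kappa_0\;,
\end{equation}
and hence
\begin{equation}
Q[\kappa_0]=D+2y\kappa_0=L-2\;. \label{key}
\end{equation}
All the dependence on the equation of state and on the strength of the field has canceled.

It remains to show that the condition (\ref{fix}) can be reached. Let $\ell\geq2$. The function $\kappa_0$ is nonpositive and bounded, since it vanishes at the center and equals $-3x$ outside the star. To avoid its zero we take $\kappa=\kappa_0-\eta$, with a constant $\eta>0$. Then
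\begin{equation}
Q[\kappa]=L-2+\eta\,(2\kappa_0+3x-3y-\eta)\;.
\end{equation}
As $x$ and $y$ are also bounded, we can fix $\eta$, independently of $\ell$, so that $Q[\kappa]\geq L-3$. By Eq. (\ref{gauge}), the condition $\bar z=\kappa\bar a$ is the linear equation
\begin{equation}
\xi'+\frac{D}{2r|\kappa|}\,\xi=f\;,\qquad f=\frac z\kappa-a\;. \label{ode}
\end{equation}
It has the solution
\begin{equation}
\xi(s)=\int_0^sds_1\,f(s_1)\exp\left(-\int_{s_1}^s\frac{D}{2r|\kappa|}\,ds_2\right).
\end{equation}
Because $D>0$, we have $|\xi|\leq\int_0^s|f|\,ds_1$. Thus $\xi/r$ is bounded at the center and $O(r^{-\tau})$ at infinity, and by Eq. (\ref{ode}) so is $\xi'$. The barred amplitudes obey the same bounds as the original ones, and the boundary terms from Eqs. (\ref{inv}) and (\ref{squares}) vanish at both ends. For every $\ell\geq2$ we conclude that
\begin{equation}
8\pi\,{\cal U}\geq\int_0^\infty V\left[\frac{L(L-2)}{4r^2}\bar\beta^2+(L-3)\,\bar a^2+4\pi r^2{\cal B}(\delta\tilde X,\delta\tilde X)\right]ds\geq0\;, \label{l2}
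\end{equation}
where now $\delta\tilde X=\delta\bar X+\bar aX_\Phi$.

For $\ell=1$ we have $L=2$ and $D=\Delta$. The choice $\xi=-2rz/\Delta$ makes $\bar z=0$, and Eqs. (\ref{u}) and (\ref{inv}) give
\begin{equation}
u=4\pi r^2V\,{\cal B}(\delta\bar X,\delta\bar X)-\left(Vrz^2/\kappa_0\right)'\;. \label{l1}
\end{equation}
A smooth dipole perturbation has $z=O(r)$ at the center, where $\kappa_0$ vanishes as $r^2$. The boundary term is $O(r)$ there and $O(r^{1-2\tau})$ at infinity, so again ${\cal U}\geq0$.

We can also identify the cases where ${\cal U}=0$. For $\ell\geq2$, Eq. (\ref{l2}) forces $\bar\beta=\bar a=0$, and hence $\bar z=0$. For every $\ell\geq1$, $\delta\bar X$ must be a null vector of ${\cal B}$, so $\bar\sigma=0$ by Eq. (\ref{Bid}). The constraint then gives $\bar b=0$ for $\ell\geq2$, and $\bar a=0$ for $\ell=1$. In all cases, including the axial one, $\delta\alpha$, $\delta H$, $\delta{\cal K}$ and $\hat A$ vanish, and what remains of $\delta h$ is a relabeling of the spheres. For strictly stable matter $\delta\bar X=0$ as well, and each multipole is a gauge transformation.

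We now turn to the kinetic energy, for which we adapt the maximal slicing argument of Ref. \cite{psw}. For data $Z=(K_{ij},{\bf P}_A)$ the energy and the momentum constraint are
\begin{gather}
{\cal T}(Z)=\int V\left[\frac{K_{ij}K^{ij}-K^2}{16\pi}+\frac12\lambda^{AB}{\bf P}_A\cdot{\bf P}_B\right]dv\;, \label{T}\\
\nabla^j(K_{ij}-Kh_{ij})=8\pi n^AP_{Ai}\;. \label{mom}
\end{gather}
Let ${\cal T}(Z_1,Z_2)$ be the associated symmetric bilinear form. To a vector field ${\bf w}$ we assign the data
\begin{equation}
Z[{\bf w}]=\left(V^{-1}\nabla_{(i}w_{j)}\,,\;V^{-1}\mu_A{\bf w}\right).
\end{equation}
If $Z$ satisfies the constraint, Eq. (\ref{sumrule}) and an integration by parts give
\begin{equation}
2{\cal T}(Z[{\bf w}],Z)=\frac1{8\pi}\oint_\infty w_i\,(K^{ij}-Kh^{ij})\,dS_j\;. \label{pair}
\end{equation}

A displacement of the slice by a time $\psi$ adds $Z[-V^2\nabla\psi]$ to $Z$. It preserves the constraints and does not change $\delta h$ or $\delta X$. If $\nabla\psi=O(r^{-\tau})$ the surface integral vanishes, and ${\cal T}$ is unchanged. The equation $\nabla\cdot(V^2\nabla\psi)=VK$ has a solution $\psi=O(r^{1-\tau})$, with the corresponding decay of its derivatives, because this operator is onto for growth exponents between $0$ and $1$ \cite{bartnik}. On the displaced slice $K=0$. Hence ${\cal T}\geq0$, and it vanishes only if $Z$ is a displacement of the slice.

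Therefore, \emph{for a locally stable star the potential and the kinetic energy of every nonradial perturbation are nonnegative.} Each is bounded at all times by the conserved energy, and so are the norms that appear in Eq. (\ref{l2}). An exponentially growing nonradial mode would have ${\cal E}=0$, as the limit $t\to-\infty$ shows. Its metric, momenta and energy density would then be pure gauge.

\section{Vortices and the minimum of the energy}

A nonzero angular momentum improves the bound on the kinetic energy. We take the polar axis along the angular momentum of the perturbation, and denote the rotational Killing vector by $\chi=\partial_\varphi$. To first order
\begin{equation}
J=\int n^AP_{Ai}\,\chi^i\,dv=\frac1{8\pi}\oint_\infty\chi_i\,(K^{ij}-Kh^{ij})\,dS_j\;.
\end{equation}
This vanishes when the ${\bf P}_A$ are gradients of single valued phases, so $J$ is carried by vortices.

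Rigid rotation with angular velocity $\Omega$ corresponds to the data $Z_\Omega=Z[\bar\omega\chi]$, where $\bar\omega=\Omega-\omega(s)$ and $\omega$ is the angular velocity of the inertial frames. For these data the constraint (\ref{mom}) is Hartle's equation \cite{hartle},
\begin{equation}
\left(r^4\bar\omega'/V\right)'=16\pi r^4(\rho+p)\,\bar\omega/V\;. \label{hartle}
\end{equation}
For $\Omega>0$ its regular solution is positive and increasing. Outside the star $\omega=2I\Omega/r^3$, where $I>0$ is the moment of inertia. A vortex of a paired condensate has circulation $\pi$, so the number of vortices of the component $A$ inside the circle $(s,\theta)$ is
\begin{equation}
N_A(s,\theta)=2\mu_A\,e^{-\Phi}\,(\Omega-\omega)\,r^2\sin^2\theta\;. \label{array}
\end{equation}
This is the array of Ref. \cite{cm}, with the effective mass $m^*=2\mu_A$. A null Magnus force does not single it out, because differentially rotating flows also satisfy that condition.

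Now let $Z$ be any data with angular momentum $J$. Eq. (\ref{pair}) gives $2{\cal T}(Z_\Omega,Z)=\Omega J$, and in particular $2{\cal T}(Z_\Omega)=I\Omega^2$. Choosing $\Omega=J/I$ we get
\begin{equation}
{\cal T}(Z)=\frac{J^2}{2I}+{\cal T}(Z-Z_\Omega)\;.
\end{equation}
The last term is nonnegative, since $Z-Z_\Omega$ satisfies the constraint. We apply this to the nonspherical part of the perturbation and add the potential energy. If ${\cal E}_0$ is the energy of the spherical part, the result is the following.

\emph{Every perturbation of a locally stable star satisfies}
\begin{equation}
{\cal E}\;\geq\;{\cal E}_0+\frac{J^2}{2I}\;. \label{main}
\end{equation}
\emph{For strictly stable matter, equality holds if and only if the nonspherical part is, up to gauge transformations, the rigid rotation with $\Omega=J/I$, whose vortices are given by Eq. (\ref{array}).}

The star is radially stable when ${\cal E}_0\geq0$ at fixed particle numbers. For such a star Eqs. (\ref{mass}) and (\ref{main}) give $M\geq M_0+J^2/2I$ to second order in the departure from rest. The competing configurations need not be stationary or axisymmetric. They may contain bent or closed vortices, relative flows of the components, deformations of the star and gravitational waves.

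Ref. \cite{cm} also shows, to first order in $\Omega$ and with axial symmetry, that a stationary star cannot rotate without vortices. Both restrictions can be removed with the method that Sudarsky and Wald used for black holes \cite{sudarsky}.

Consider an exact stationary solution with a compactly supported source of the form (\ref{currents}), with $\lambda^{AB}$ positive definite. Assume that it has a complete, asymptotically flat, maximal slice without boundary, with $K_{ij}=O(r^{-1-\tau})$. On this slice let the Killing vector have lapse ${\cal N}>0$ and shift ${\bf w}=O(r^{-\tau})$. Stationarity of the metric and conservation of the currents read
\begin{equation}
{\cal N}K_{ij}=\nabla_{(i}w_{j)}\;,\qquad\nabla\cdot\left({\cal N}\lambda^{AB}\nabla\phi_B-n^A{\bf w}\right)=0\;,
\end{equation}
with no flux through the surface of any component. If all circulations vanish, the $\phi_A$ are single valued on the slice. We multiply the first equation by $K^{ij}$ and the second by $\phi_A$, and integrate by parts. Using the constraint (\ref{mom}), which is exact, we find
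\begin{equation}
\int{\cal N}K_{ij}K^{ij}dv=-8\pi\int n^A{\bf w}\cdot\nabla\phi_A\,dv=-8\pi\int{\cal N}\lambda^{AB}\nabla\phi_A\cdot\nabla\phi_B\,dv\;.
\end{equation}
The first member is nonnegative and the last is nonpositive, so $K_{ij}=0$ and $\nabla\phi_A=0$. Then ${\bf w}$ is a Killing vector of the slice that tends to zero at infinity, and it must vanish. The star is static.

\section{Examples}

We apply the preceding results to two systems. The first is the usual two-fluid model of a neutron star. The second is a normal star with a frozen gradient of composition or entropy.

\subsection{Superfluid neutron star}

Here the components are the neutrons and a neutral fluid of protons and electrons. Eq. (\ref{sumrule}) leaves one free entrainment coefficient, $\lambda^{np}$. It also gives $\lambda^{AB}\mu_A\mu_B=\rho+p>0$ and
\begin{equation}
\mu_n\mu_p\det\lambda=n^nn^p-(\rho+p)\lambda^{np}\;.
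\end{equation}
Strict local stability thus amounts to
\begin{equation}
\frac{\partial\mu_n}{\partial n^n}>0\;,\qquad\det\left(\frac{\partial\mu_A}{\partial n^B}\right)>0\;,\qquad\lambda^{np}<\frac{n^nn^p}{\rho+p}\;.
\end{equation}
These conditions involve only the microphysics. When they hold, no nonradial mode of the star at rest is unstable, whether the fluids move together or against each other. If the star is also radially stable, its state of least mass at second order is the corotating one.

The minimizing array can be bounded without knowing the equation of state. As $V\mu_A$ is constant, $N_A$ is proportional to $F\sin^2\theta$, with $F=r^2\bar\omega/V^2$. Eqs. (\ref{tov}) and (\ref{hartle}) show that $q=rF'/F$ satisfies
\begin{equation}
rq'=2+(x-3y)q-q^2\;,\qquad q(0)=2\;.
\end{equation}
For $s>0$ the right hand side is negative when $q\geq2$, so a value $q\geq2$ would be incompatible with $q(0)=2$. It is positive when $q=0$, so $q$ cannot reach zero. Thus $0<q<2$. In particular $F$ is increasing, and the array contains no closed vortex rings, however compact the star is.

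At the surface $r=R$ we have $x=V=V_R=\sqrt{1-2M/R}$, and
\begin{equation}
q=2V_R-\frac{1-V_R^2}{V_R}+\frac{3V_R\,\omega}{\bar\omega}\;.
\end{equation}
The inequality $q<2$ becomes $\bar\omega/\Omega>3V_R^2/(1+2V_R)$, and we also have $\bar\omega<\Omega$. For a superfluid that reaches the surface, the total number of vortices $N$ therefore satisfies
\begin{equation}
\frac{3V_R}{1+2V_R}<\frac N{m^*\Omega R^2}<\frac1{V_R}\;,
\end{equation}
with $m^*$ evaluated there. For $M/R=0.2$ the limits are about $0.91$ and $1.29$.

\subsection{Stratified star}

The proof uses the matter only through Eqs. (\ref{sumrule}), (\ref{W}) and (\ref{expW}), so it also applies to an ordinary perfect fluid. We label each fluid element by its equilibrium position $s_0$, which fixes its entropy and composition. We take $X=(n,s_0)$, $\rho=\rho(n,s_0)$, $\mu=\partial\rho/\partial n$ and $\lambda=n/\mu$.

Let $\gamma(s)$ be the equilibrium value of $V\mu$, which is no longer constant. The integral of $C=n\gamma(s_0)$ is conserved, because $s_0$ is carried by the flow. The condition $\partial W/\partial n=0$ holds by the definition of $\gamma$. The condition $\partial W/\partial s_0=0$ is the hydrostatic equation $p'=-(\rho+p)\Phi'$. The critical value is again $-Vp$.

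If the element is displaced radially by $\zeta$, then $\delta X=(\delta_Ln,0)-\zeta X_0'$, where $\delta_L$ is the change following the element. Let $c_s>0$ be the adiabatic sound velocity. With Eq. (\ref{Bid}) and $\delta p=c_s^2\delta_L\rho-\zeta p'$ we obtain
\begin{align}
{\cal B}(\delta X,\delta X)&=\frac{c_s^2(\delta_L\rho)^2}{\rho+p}+2\Phi'\zeta\,\delta_L\rho-\Phi'\rho'\zeta^2\nonumber\\
&=\frac{(\delta p)^2}{c_s^2(\rho+p)}+\Phi'\left(\frac{p'}{c_s^2}-\rho'\right)\zeta^2\;. \label{schw}
\end{align}
This form is positive semidefinite exactly when $\rho'\leq p'/c_s^2$, which is the Schwarzschild criterion for stability against convection.

We can also allow the density to drop outward by $\rho_j>0$ across a sphere that moves with the fluid, as at the surface of a liquid star. Then $\delta\rho$ contains a delta function of weight $\rho_j\zeta$. Eq. (\ref{schw}) contains one of weight $\Phi'\rho_j\zeta^2$, the usual energy of an interface wave. For $\ell\geq2$ the function $\xi$ is continuous, and Eq. (\ref{inv}) holds as a distribution.

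Let $d=4\pi r^2\rho_j/y$, and let $z$ and $k=|\kappa|$ be the values on the inner side. For $\ell\geq2$ we evaluate $z$ and $\zeta$ in the gauge (\ref{fix}). For $\ell=1$ we keep the original gauge and set $\kappa=\kappa_0$. By Eq. (\ref{con}) and the definition of $\kappa_0$, the values on the outer side are $z-d\,\Phi'\zeta$ and $k+d$. We apply Eq. (\ref{squares}) or (\ref{l1}) on each side. The interface then contributes to $8\pi\,{\cal U}$ the amount
\begin{equation}
Vr\left[d\,(\Phi'\zeta)^2+\frac{z^2}k-\frac{(z-d\,\Phi'\zeta)^2}{k+d}\right]=\frac{Vr\,d\,(z+k\Phi'\zeta)^2}{k(k+d)}\geq0\;,
\end{equation}
and the inequality (\ref{main}) is preserved.

Thus \emph{a relativistic spherical star that is stable against convection and against radial perturbations has nonnegative canonical energy for all adiabatic perturbations.} This is the statement left open in Refs. \cite{detweiler,fs}.

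\section{Final remarks}

We have shown that the local stability conditions of a superfluid remain sufficient for all nonradial perturbations of a spherical star when the gravitational field is dynamical. Self-gravity can destabilize the vortexless state only through a radial mode. If there is no such mode, the array (\ref{array}) minimizes the mass to second order at given angular momentum. The central ingredient is a foliation in which the perturbations of the mean curvature and of the lapse are proportional. With the ratio $\kappa_0$, the only coefficient of doubtful sign in the energy becomes $(\ell-1)(\ell+2)$ for every star.

Eq. (\ref{main}) is a statement at second order around the star at rest. It gives linear stability in the energy sense, and we do not claim decay of the perturbations or nonlinear stability. It is compatible with the instability of rotating stars driven by gravitational radiation \cite{friedman}, which appears at higher order in $\Omega$ and removes angular momentum. We have not included the elasticity of the crust, magnetic fields or pinning energies, which would have to be added to ${\cal U}$ in a model of pulsar glitches.

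\end{document}
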